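# Provable data-driven error mitigation of quench dynamics under unknown noise with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford data regression has been used to recover Ising quench dynamics from noisy hardware, with its accuracy checked against exact simulation. We present a multi-time version of the method and prove that it reaches any prescribed accuracy, for all couplings and fields at once, on any lattice of bounded degree. The noise is an unknown weak few-body coupling to local quantum environments of arbitrary dimension. It may be coherent, non-stationary and non-Markovian, with a memory as long as the circuit, provided that the error rate times the memory time is below a constant. The sampling overhead is no larger than that of standard probabilistic error cancellation with the noise known exactly. For circuit volume $N$, the training cost is polynomial when that product and the accuracy are inverse polynomial in $N$. A lower bound shows that the degree of this polynomial is optimal up to a constant factor. The results are analytical and the constants are not optimised.

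## 1 Introduction

Quantum processors now run circuits that are hard to check classically, so an error mitigation method needs its own accuracy guarantee. Zero-noise extrapolation and probabilistic error cancellation (PEC) [1] have such guarantees when the noise can be scaled or is known. Large experiments obtain this knowledge by fitting a model in which different layers fail independently [2,3]. Real devices violate that assumption [4].

Clifford data regression (CDR) [5,6] instead learns a correction from classically simulable circuits. Sopena, Gordon, Sierra and López [7] applied it to quenches of the Ising chain in transverse and longitudinal fields, and found quantitative agreement with exact results for 9 qubits at depths up to 176. Their evidence is empirical, and they left open how the training set should be built. The review [8] also identifies the relation between training set size and accuracy on the target as lacking a general theory.

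Several partial answers exist. Strikis et al. [9] showed that a correction which is exact on all Clifford versions of a circuit is exact on the circuit itself, but there are exponentially many versions. Chen et al. [10] bound the training set size for the mean squared error over random angles, which does not control a particular Trotter circuit. The closest works are Refs. [11] and [4]. Zhang et al. [11] fit a sparse Pauli–Lindblad model to Clifford versions of an Ising circuit and prove that exact agreement extends to all angles. They list non-Markovian noise as future work. Brillant et al. [4] learn and cancel classical binary fluctuators that are frozen during a shot, and leave the learning of more general temporal correlations open.

In this work we prove a worst-case, finite-sample guarantee for unknown quantum environments with memory. To our knowledge it is the first such guarantee for Clifford-trained mitigation with polynomial training cost. We also give an explicit training set and a matching lower bound on the amount of Clifford data.

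We first review the methods and introduce multi-time CDR (mtCDR). We then describe the circuit and noise model, state the results, and construct the training set. Three longer proofs are in the appendices.

## 2 Data-driven error mitigation

### 2.1 CDR and vnCDR

CDR fits $y\approx a_1x+a_2$ to the noisy values $x$ and exact values $y$ of training circuits. Its variable-noise form, vnCDR, uses several noise levels as inputs [6]. Both are exact for global depolarising noise. Under local noise, different circuits are damped by different factors, so this argument no longer applies.

### 2.2 PEC

PEC inverts the noise by inserting faults drawn from a quasi-probability. For layerwise independent Pauli noise, some parameters cannot be learned. They do not affect the result and can be tuned to reduce the overhead [12,13].

Twirling turns noise with memory into a joint distribution of Pauli faults at many times [14,15], which in general has exponentially many parameters. Its inversion has been studied given the full process [14], the bath correlation function [16,17], or a sampler of the faults [18].

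### 2.3 mtCDR

Consider rotations $R_j(\theta_j)=e^{-i\theta_jP_j/2}$, $j=1,\dots,M$, generated by Pauli strings $P_j$. They act on $|0\cdots0\rangle$, and a nontrivial $Z$-string $O$ is measured.

A *fault* is a pair of bit strings $g=(s,u)$. It replaces $\theta_j$ by $(-1)^{s_j}\theta_j$ and the input by $|u\rangle$. Faults add modulo 2. Let $F_\theta(g)$ be the resulting ideal expectation of $O$, so the desired value is $F_\theta(0)$.

A Pauli error at any time defines a fault: when commuted back to the input, it reverses the earlier rotations with which it anticommutes. The *weight* $|g|$ is the least number of single-qubit Pauli errors that produce $g$.

A *path* is a sequence $\gamma=(\gamma_0,\dots,\gamma_M)$ of non-identity Pauli strings, taken up to phase, whose two ends are $Z$-strings. At each rotation either $\gamma_j=\gamma_{j-1}$, or $P_j$ anticommutes with $\gamma_{j-1}$ and $\gamma_j=P_j\gamma_{j-1}$. The second case is called a *turn*. Define

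$$\chi_\gamma(g)=\langle u|\gamma_0|u\rangle\prod_{\text{turns }j}(-1)^{s_j},\qquad f_g(\gamma)=\chi_\gamma(g)-1 .$$

For a single Pauli error, $\chi_\gamma=-1$ exactly when the error anticommutes with the path at that time. Propagating $O$ backwards gives the usual Pauli path expansion (see e.g. [19]). Only turns carry a factor $\sin\theta_j$, so

$$F_\theta(g)=\sum_\gamma c_\theta(\gamma)\chi_\gamma(g), \tag{1}$$

with coefficients independent of $g$. For a signed measure $\rho$ on faults we write $\hat\rho(\gamma)=\sum_g\rho(g)\chi_\gamma(g)$. This transform takes convolution, denoted $*$, to multiplication.

Each path defines a Clifford training circuit. Set $\theta_j=\pi/2$ at its turns and $\theta_j=0$ elsewhere, and measure $\gamma_M$. The exact value is $y_\gamma=\pm1$. If faults occur with distribution $p$, the noisy value is $x_\gamma=y_\gamma\hat p(\gamma)$. The mtCDR ansatz is

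$$\ln(x_\gamma/y_\gamma)\approx\sum_{0<|g|\le m}a_gf_g(\gamma). \tag{2}$$

It extends the log-linear fits of Refs. [2,11] to faults spread over several times, with rates of either sign. Spacetime generators and signed rates also appear in Refs. [20,21]. The correction is the standard product inverse [2],

$$\omega=\mathop{\ast}_{g}\left[\frac{1+e^{2a_g}}2\,\delta_0+\frac{1-e^{2a_g}}2\,\delta_g\right],\qquad \hat\omega=e^{-\sum_ga_gf_g}. \tag{3}$$

Sampling its factors independently and inserting the sampled faults gives an estimator of magnitude $\exp[2\sum_g\max(a_g,0)]$.

## 3 Model

### 3.1 Transverse-longitudinal Ising model

We consider

$$H=-J\Big[\sum_{\langle x,y\rangle}Z_xZ_y+h_X\sum_xX_x+h_Z\sum_xZ_x\Big]$$

on a connected graph with $Q$ sites and maximum degree $D$. The chain has $D=2$. The magnetisation, kink density and two-point function are all built from expectations of $Z_x$ and $Z_xZ_y$.

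### 3.2 Quantum simulation

The circuit has $T$ steps. Each step applies rotations generated by $Z_x,X_x,Z_x$ on every site, followed by a rotation generated by $Z_xZ_y$ on every bond. The last bond layer commutes with the measurement and is omitted. All angles are arbitrary, which allows any product input state and any Pauli observable.

This is the layout of Ref. [7], where every angle is set by one $R_Z$ gate between fixed $\sqrt X$ and CNOT pulses. Inserting a fault changes only angles. In particular, an input flip is absorbed through $R_X(\theta)R_Z(\phi)X\propto R_X(\theta+\pi)R_Z(-\phi)$.

Fix a connected set $W$ of $n$ sites that supports $O$, and put $N=nT$. Rotations not contained in $W$ are given angle zero, and faults and paths refer to $W$. One may take $W$ to be the whole graph. For a local observable it suffices that $W$ contain all sites within distance $T$ of it, since the ideal value is then unchanged (cf. [22]).

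### 3.3 Noise

We use a Hamiltonian model of the kind studied in fault tolerance [23,24]. The environment consists of *modes* of arbitrary dimension, prepared in the same product state, independently, in every shot. Each mode belongs to one site and is active during at most $\tau\le T$ consecutive steps. The choice $\tau=T$ places no restriction on its memory.

Between the instantaneous rotations, and before the first and after the last, the system evolves under

$$H_{\rm noise}(t)=\sum_\alpha E_\alpha\otimes B_\alpha(t). \tag{4}$$

Each term has a set $V_\alpha$ of at most $r$ sites, which need not be neighbours. The operator $E_\alpha$ is a non-identity Pauli string supported in $V_\alpha$. The Hermitian operator $B_\alpha(t)$ acts on the active modes of $V_\alpha$, and its time dependence includes their free evolution. We assume that the noise does not depend on the angles and that, for every site $x$ and every step,

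$$\sum_{\alpha:\,x\in V_\alpha}\int_{\rm step}\|B_\alpha(t)\|\,dt\le\eta . \tag{5}$$

Thus $\eta^2$ sets the scale of the error probability per site and step. The small parameter is

$$\kappa=\eta\sqrt\tau .$$

The model includes relaxation, coherent crosstalk, preparation and readout errors, bounded classical fluctuations, and coupling to defects or spin baths. Both the $\sqrt X$ and the CNOT pulses may be noisy: passing to the frame of these fixed pulses changes $r$ and $\eta$ only by constant factors. The protocol is given $r$, $\eta$ and $\tau$, and nothing else about the noise. Below, unspecified constants depend only on $r$ and $D$.

## 4 Mitigated quench dynamics

### 4.1 Accuracy and cost

Let $F^{\rm noisy}_\theta(g)$ be the expectation on the device when the fault $g$ is inserted and the circuit is twirled as in Section 5.1.

**Theorem 1.** *There are constants $\kappa_0\in(0,1)$ and $C$ such that the following holds for $0<\kappa\le\kappa_0$. For $\epsilon,\delta\in(0,1)$ put*

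$$m=\left\lceil\frac{2r\ln(10N/\epsilon)}{\ln(1/\kappa)}\right\rceil,\qquad L=\exp\!\big[Cm\,(m^2+\ln N+\eta^2T)\big]. \tag{6}$$

*mtCDR runs at most $L$ Clifford circuits, uses at most $L\epsilon^{-2}\ln(2/\delta)$ training shots, and solves a linear programme of size at most $L$. With probability at least $1-\delta$, its output satisfies*

$$\Big|\sum_g\omega(g)F^{\rm noisy}_\theta(g)-F_\theta(0)\Big|\le\epsilon \tag{7}$$

*simultaneously for all angles and all $Z$-strings in $W$, and the estimator has magnitude at most $e^{2\lambda}$. Here $\lambda\le C\eta^2N$ is the sum of the positive rates of the true noise, defined after Lemma 2.*

A target therefore needs $e^{4\lambda}/\epsilon^2$ shots for standard error $\epsilon$. This is the cost of using Eq. (3) with the exact rates. The training cost is added to it and is paid only once.

Suppose that $\eta^2\tau\le N^{-a}$ for some $a>0$, that $\eta^2T=O(\log N)$, and that $1/\epsilon$ is polynomial in $N$. Then $m$ is bounded and training takes polynomial time. In particular, the whole protocol is polynomial when $\eta^2N=O(\log N)$ and both $T$ and $1/\epsilon$ are polynomial in $n$, whatever the memory time. At constant $\kappa$ and bounded $\eta^2T$, training is quasi-polynomial in $N/\epsilon$.

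For the magnetisation or kink density of a chain one can take $n\le2T+2$, so the number of shots does not grow with $Q$. One training run serves all values of $h_X$ and $h_Z$ and all initial domain-wall states. Padding with zero angles also covers all earlier times. It thus supports the entire scan from which meson masses are extracted in Ref. [7]. As there, errors are measured against the trotterised dynamics.

### 4.2 Limits

The factor $N^{O(m)}$ in Eq. (6) cannot be avoided.

**Theorem 2.** *For all integers $k\ge4$ and $w\ge k^2$ there is a chain layout with*

$$N=2^{\Theta(w)},\quad r=1,\quad \tau=T,\quad \kappa=2^{-w/k},$$

*and an accuracy $\epsilon=N^{-\Theta(1)}$, with the following property. Suppose a procedure runs circuits of this layout with angles in $\frac\pi2\mathbb Z$, possibly adaptively, and reads all output bits. Suppose that, for every noise allowed by Section 3.3, it returns with probability at least $2/3$ a signed measure $\omega$ satisfying Eq. (7) for all angles and $Z$-strings. Then it needs at least $\frac13\,2^{w(k/2-1)}$ shots.*

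For these parameters $m=\Theta(k)$ and $m^2=O(\ln N)$, and Theorem 1 applies once $w$ is large. The optimal number of Clifford shots is therefore $N^{\Theta(m)}$ in this range. The proof is in Appendix C.

A bound on $\kappa$ is also necessary. Consider a mode that flips one qubit with probability $\sin^2\eta$ in each of $\tau$ steps and stops after its first flip. It is realised in the form (4) as in Appendix C. Choose $\cos^{2\tau}\eta=1/2$, which implies $\kappa^2\le\ln2$. With all angles zero, the noisy magnetisation of that qubit vanishes whichever fault is inserted, while the ideal value is 1. No $\omega$ satisfies Eq. (7).

## 5 Implementation details

### 5.1 Tailoring the noise

We use a form of randomised compiling [25] that changes only angles, similar to the angle masking in blind computation [26]. It is applied to all $Q$ qubits.

In each shot, draw uniform bit strings $\xi$ and $\zeta$, and define Pauli frames $\Phi_0=Z^\xi$ and $\Phi_j=P_j^{\zeta_j}\Phi_{j-1}$. Replace the $j$th rotation by

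$$\Phi_jR_j(\theta_j)\Phi_{j-1}^\dagger\propto R_j(\pm\theta_j+\pi\zeta_j),$$

and undo $\Phi_M$ on the measured bits.

**Lemma 1.** *There is a probability distribution $p$, independent of $\theta$ and $O$, such that*

$$F^{\rm noisy}_\theta(g)=\sum_{g'}p(g')F_\theta(g+g').$$

*Proof.* Purify each mode and expand the noise evolution in its Dyson series. Commute the Pauli operators of each term to the input, and collect terms with the same fault $(s,u)$. The frames multiply such a term by $(-1)^{\xi\cdot u+\zeta\cdot s}$. After undoing $\Phi_M$, the final state is

$$\sum_{s,u}(-1)^{\xi\cdot u+\zeta\cdot s}\,U\big((-1)^s\theta\big)|u\rangle\otimes|\psi_{s,u}\rangle ,$$

where $U$ is the ideal circuit and the environment vectors $\psi_{s,u}$ do not depend on $\theta$. Averaging over $\xi,\zeta$ removes all cross terms, so $p(s,u)=\|\psi_{s,u}\|^2$. Coordinates outside $W$ do not affect $F_\theta$, and we sum over them. ∎

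The next lemma shows that Eq. (2) is an accurate ansatz. It is proved in Appendix A and does not need $W$ to be connected.

**Lemma 2.** *There are constants $c\in(0,1)$ and $C_0$ such that, for $\kappa\le c$, one has $p=\exp_*\sum_{g\ne0}\nu_g(\delta_g-\delta_0)$ with real rates satisfying*

$$\sum_{g\neq0}|\nu_g|\le C_0\eta^2N,\qquad \sum_{g\ne0}|\nu_g|\,(c/\kappa)^{|g|/r}\le N. \tag{8}$$

Here $\exp_*$ is the convolution exponential, so $\ln\hat p=\sum_g\nu_gf_g$. We set $\lambda=\sum_{g\neq0}\max(\nu_g,0)$.

### 5.2 Clifford circuit training set

The individual rates cannot all be identified. We therefore reconstruct $\ln\hat p$ on every path from its values on simple paths, obtained by keeping a path in a small region and replacing it elsewhere. The replacement must itself be a path. Two facts make this possible.

First, the rotations $Z,X,Z$ can take any non-identity single-qubit Pauli to any other. We fix one route for each pair and call this *steering*.

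Second, call a site *transverse* if it carries $X$ or $Y$. This property does not change during a bond layer. A bond can turn exactly when one of its ends is transverse and the other is not. The turn exchanges $X\leftrightarrow Y$ at the first end and $I\leftrightarrow Z$ at the second.

Distances below are measured within $W$. Let $b=D^2+1$, which bounds the size of a ball of radius 2.

**Cutting in space.** For $A\subseteq W$, the *core* consists of the sites within distance 1 of $A$. The *shell* consists of those at distance exactly 2, and $\bar A$ is their union. Given a path $\gamma$, define $\gamma^A$ as follows.

1. It is the identity outside $\bar A$. It starts as $\gamma_0$ on the core and as $Z$ on the shell.
2. In the single-qubit part of each step, sites of $A$ copy $\gamma$. Other core sites are steered to the Pauli that $\gamma$ has at the end of this part, or remain $I$. Shell sites are steered to $X$, or to $Z$ in the last step.
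3. A bond turns if it turns in $\gamma$ and its non-transverse end in $\gamma$ lies in the core.

Each retained turn is allowed, because its other end lies in $\bar A$ and is transverse in $\gamma^A$. Non-transverse core sites retain all their turns, and transverse sites never become $I$. By induction, a core site enters each step as $I$ exactly when it does so in $\gamma$, so the steering is always possible. Sites of $A$ retain all their turns, so $\gamma^A=\gamma$ on $A$.

Every connected component of $\bar A$ carries a non-identity Pauli at all times. Indeed, either it contains a shell site, or it is closed under taking neighbours. In the second case the core is all of $W$, and $\gamma$ is never the identity.

**Cutting in time.** Let $\ell=b^3m$ and suppose $|\bar A|\le\ell$. Divide the steps into consecutive *blocks* with lengths between $2\ell+2$ and $4\ell+4$, using a single block if $T<2\ell+2$. The *reference path* is $Z$ on all of $\bar A$, with no turns.

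For a set $S$ of blocks, $\gamma^{A,S}$ equals $\gamma^A$ on the blocks of $S$. On the other blocks it equals the reference path, except for the following transitions.

After a block of $S$, use $\ell$ steps to fill $\bar A$. In each of them, steer all non-identity sites to $X$. Every identity site of $\bar A$ that has a non-identity neighbour then turns its bond to the first such neighbour, in a fixed order. Since no component starts empty, this fills $\bar A$. One further step steers all sites to $Z$.

Before a block of $S$, run the same construction backwards from the string with which $\gamma^A$ enters that block, ending with a bond layer without turns. The reversal is valid because the order of the turns within a bond layer does not affect which are allowed or their net result.

Each transition takes $\ell+1$ steps, so both fit in one block. Hence $\gamma^{A,S}$ is a path when $A\ne\emptyset$. For $A=\emptyset$ it is the identity, on which all functions below are set to zero.

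**Training set and loss.** Call $(A,S)$ *small* if $|A|\le bm$ and $|S|\le3m$. The training set is

$$\mathcal T=\{\gamma^{A,S}:\ \gamma\text{ a path},\ (A,S)\text{ small},\ A\neq\emptyset\}.$$

For a function $f$ on $\mathcal T$ define

$$(\Delta_{A,S}f)(\gamma)=\sum_{A'\subseteq A,\;S'\subseteq S}(-1)^{|A\setminus A'|+|S\setminus S'|}f(\gamma^{A',S'}).$$

This depends on $\gamma$ only in the *window* of $(A,S)$, consisting of the sites $\bar A$ during the blocks of $S$ and the step before each. For such a function $h$, let $\|h\|_{A,S}$ be the least $\|\rho\|_1$ for which $\hat\rho=h$ on all paths and $\rho$ is supported on faults produced by errors in the window. The loss is the seminorm

$$\mathcal L(f)=\sum_{(A,S)\text{ small}}\|\Delta_{A,S}f\|_{A,S}.$$

**Lemma 3.** *There are a constant $C_1\ge2$ and a bound $L_0=N^{O(m)}2^{O(m^3)}$ such that:*

*(a) If $|g|\le m$, then $f_g=\sum_{(A,S)\text{ small}}\Delta_{A,S}f_g$ on all paths.*

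*(b) If $|g|>m$, then $\mathcal L(f_g)\le C_1^{|g|}$.*

*(c) $|\mathcal T|\le L_0$ and $\mathcal L(f)\le L_0\max_{\mathcal T}|f|$. The set $\mathcal T$ and a linear programme for $\mathcal L$ can be constructed in time $L_0$.*

The proof is in Appendix B. Part (b) is the essential one. Its constant does not depend on $N$, so the circuit volume does not amplify the terms omitted from the ansatz.

### 5.3 Regression

Let $z(\gamma)$ be the measured value of $\ln(x_\gamma/y_\gamma)$ for $\gamma\in\mathcal T$. The coefficients in Eq. (2) are chosen by the linear programme

$$\text{minimise }\sum_{0<|g|\le m}\max(a_g,0)\quad\text{subject to}\quad\mathcal L\Big(z-\sum_ga_gf_g\Big)\le\frac\epsilon5 . \tag{9}$$

*Proof of Theorem 1.* Take $\kappa_0=(c/C_1^r)^2$. Then $C_1(\kappa/c)^{1/r}\le\kappa^{1/(2r)}$, and Eq. (8) gives

$$\sum_{|g|>m}|\nu_g|C_1^{|g|}\le N\kappa^{m/(2r)}\le\epsilon/10. \tag{10}$$

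A training path is supported on at most $b^2m$ sites. Applying Lemma 2 to those sites gives $\hat p(\gamma)\ge\exp(-2C_0b^2m\eta^2T)$. By Hoeffding's inequality and a union bound, the stated number of shots ensures

$$|z-\ln\hat p|\le\frac{\epsilon}{10L_0}\quad\text{on }\mathcal T$$

with probability at least $1-\delta$, for large enough $C$. Assume this event. Lemma 3(c) gives $\mathcal L(z-\ln\hat p)\le\epsilon/10$. It also bounds the size of the programme, since there are only $(O(N))^m$ coefficients $a_g$.

By Lemma 3(b) and Eq. (10), the choice $a_g=\nu_g$ is feasible in Eq. (9). The minimiser therefore satisfies $\sum_g\max(a_g,0)\le\lambda$, which bounds the estimator.

Both the minimiser and this choice are feasible, so $h=\sum_{0<|g|\le m}(\nu_g-a_g)f_g$ has $\mathcal L(h)\le2\epsilon/5$. By Lemma 3(a), $h$ agrees on *all* paths with the transform of a measure of norm at most $2\epsilon/5$. The omitted terms $\sum_{|g|>m}\nu_g(\delta_g-\delta_0)$ have norm at most $\epsilon/10$ by Eq. (10). Hence there is a measure $\rho$ with $\|\rho\|_1\le\epsilon/2$ and $\hat\omega\hat p=e^{\hat\rho}$ on all paths. Lemma 1 and Eq. (1) give

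$$\sum_g\omega(g)F^{\rm noisy}_\theta(g)=\sum_\gamma c_\theta(\gamma)e^{\hat\rho(\gamma)}=\sum_g(\exp_*\rho)(g)F_\theta(g).$$

Since $|F_\theta|\le1$, this differs from $F_\theta(0)$ by at most $\|\exp_*\rho-\delta_0\|_1\le e^{\epsilon/2}-1\le\epsilon$. The measure $\rho$ depends on neither $\theta$ nor $O$. ∎

## 6 Conclusion

We have shown that Clifford data suffice to mitigate trotterised Ising dynamics to any accuracy under unknown weak noise with quantum memory. The protocol changes only rotation angles and uses no ancillas, mid-circuit measurements or noise amplification. Its sampling overhead is at most that of standard PEC with exact rates, and its training exponent is optimal up to a constant in the range of Theorem 2.

The guarantee is asymptotic. The proof gives a very small $\kappa_0$ and a training set far too large to run as it stands, and we report no experiment or simulation. The model excludes leakage, angle-dependent noise, drift between shots, unbounded couplings and device-wide common fluctuations. It also excludes rare but strong fluctuators, which the parametric model of Ref. [4] can describe. Extending the proof to these effects and reducing the constants are natural next steps.

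## Appendix A: Multi-time noise rates

We prove Lemma 2 by a cluster expansion.

**Configurations.** Expand both factors of $p(g)=\langle\psi_g|\psi_g\rangle$ in Dyson series, initially on the whole graph. A *vertex* consists of a term $\alpha$, a time, and a side (ket or bra). A configuration of vertices contributes to $p$ at the fault $g_{\rm ket}$ with amplitude

$$\mathbf 1[g_{\rm ket}=g_{\rm bra}]\;(-i)^{k_{\rm ket}}i^{k_{\rm bra}}\,\langle0|E_{\rm bra}^\dagger E_{\rm ket}|0\rangle\,\langle B_{\rm bra}^\dagger B_{\rm ket}\rangle . \tag{A1}$$

Here $k_{\rm ket}$ and $k_{\rm bra}$ count the vertices on each side, and the products are time ordered. Configurations of $k$ labelled vertices are summed and integrated with a factor $1/k!$. The modulus of (A1) is at most $\prod\|B_\alpha(t)\|$, so the series converges absolutely.

Divide time into slabs of $\tau$ steps, the last possibly shorter. A *cell* is a site together with a slab. Two cells *touch* if their sites are at distance at most 1 and their slabs are equal or consecutive. Each cell touches at most $d_0=3(D+1)$ cells. A vertex occupies the cells of $V_\alpha$ in its slab, and two vertices are *linked* if they occupy touching cells.

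**Factorisation.** We claim that (A1) factorises over the connected components of the link graph. The environment factor does, because different components use different modes.

The condition $g_{\rm ket}=g_{\rm bra}$ is a set of parity checks. For each generator $P$, an even number of vertices must anticommute with $P$ between any two consecutive rotations generated by $P$, and after the last one. For $P=Z_x$, the same must hold before the first one. Each check involves at most two neighbouring sites and two consecutive steps. It therefore involves only one component, so the indicator factorises.

Suppose the checks hold. On a site $x$, split the vertices acting nontrivially on $x$ into *runs*, starting a new run after any full step with no such vertex. Each run lies in one component. Unless the run begins in step 1, the checks imply that its combined ket and bra Pauli on $x$ commutes with both $X_x$ and $Z_x$, and so is a scalar. Removing these scalars, starting with the latest run, expresses $\langle0|E_{\rm bra}^\dagger E_{\rm ket}|0\rangle$ as a product over sites and runs. This proves the claim.

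The same argument shows that every vertex outside step 1 has a *partner*: another vertex that shares a site with it and lies in the same or an adjacent step.

**Connected configurations.** We claim that connected $k$-vertex configurations occupying a given cell have total absolute amplitude at most

$$(C_2\kappa)^k,\qquad C_2=18\,e\,r(D+1). \tag{A2}$$

Choose a spanning forest of the partner graph and extend it to a spanning tree of the link graph, rooted at a vertex occupying the given cell. Give each vertex one of three marks:

1. joined to its parent by a forest edge;
2. not so joined, and in step 1;
3. not so joined, and outside step 1.

Each partner class has exactly one vertex with mark 2 or 3. A class with mark 3 has at least two vertices, so at most $k/2$ vertices carry that mark.

Now sum and integrate from the leaves. Given its parent, a vertex must contain one of at most $r(D+1)$ sites and has two possible sides. It lies in one of at most 3 steps for marks 1 and 2, or $3\tau$ steps for mark 3. By Eq. (5) it contributes at most $6r(D+1)\eta$, with an extra factor $\tau$ for mark 3. The root obeys the same bound. There are $3^k$ markings and $k^{k-1}\le e^kk!$ rooted labelled trees, which gives (A2).

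**The logarithm.** For a nonempty set $Y$ of cells, let $\mu_Y$ be the measure contributed by connected configurations occupying exactly $Y$, with faults restricted to $W$. It is real, because exchanging ket and bra conjugates (A1). Factorisation gives

$$p=\sum_{\{Y_1,\dots,Y_l\}\text{ pairwise non-touching}}\mu_{Y_1}*\cdots*\mu_{Y_l}.$$

We use the Kotecký–Preiss theorem [27] in the form of Ref. [28, Theorem 5.4]. Suppose scalar weights satisfy $\sum_{Y'\text{ touching }Y}|v_{Y'}|e^{|Y'|}\le|Y|$ for all $Y$. Then the corresponding partition function equals

$$\exp\sum_{l\ge1}\sum_{Y_1,\dots,Y_l}\varphi_l(Y_1,\dots,Y_l)\prod_iv_{Y_i},$$

where $\varphi_l$ are the Ursell coefficients, and for every $Y_1$,

$$\sum_{l\ge1}l\sum_{Y_2,\dots,Y_l}|\varphi_l(Y_1,\dots,Y_l)|\prod_{i\ge2}|v_{Y_i}|\le e^{|Y_1|}. \tag{A3}$$

Put $c=(2d_0C_2e^r)^{-1}$ and $K=(c/\kappa)^{1/r}\ge1$. The norm $\|\mu\|_K=\sum_g|\mu(g)|K^{|g|}$ is submultiplicative under convolution. A $k$-vertex configuration has $|Y|\le rk$ and $|g|\le rk$. Thus, summing over the sets $Y$ that contain any given cell,

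$$\sum_Y\|\mu_Y\|_Ke^{|Y|}\le\sum_{k\ge1}(C_2e^rc)^k\le1/d_0. \tag{A4}$$

The theorem therefore applies to $v_Y=\|\mu_Y\|_K$, and the series $\nu=\sum\varphi_l\,\mu_{Y_1}*\cdots*\mu_{Y_l}$ converges in this norm. Applying the scalar theorem to each character of the fault group gives $p=\exp_*\nu$. Since $\nu$ is real and $p$ is normalised, $\sum_g\nu_g=0$. This gives the form stated in the lemma.

Let $\mu'_Y$ be $\mu_Y$ with its entry at zero removed. A convolution contributes at $g\ne0$ only if some factor does, so (A3) implies

$$\sum_{g\ne0}|\nu_g|K^{|g|}\le\sum_Y\|\mu'_Y\|_Ke^{|Y|}. \tag{A5}$$

Only sets containing one of the $n\lceil T/\tau\rceil\le\min(N,2N/\tau)$ cells over $W$ contribute. With (A4), this proves the second bound in Eq. (8).

For the first bound, use (A5) with $K=1$. A one-vertex configuration has an empty side and hence fault zero. The sum is therefore at most

$$\frac{2N}{\tau}\sum_{k\ge2}(C_2e^r\kappa)^k\le4C_2^2e^{2r}\eta^2N.\qquad∎$$

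## Appendix B: Properties of the training set

We prove Lemma 3. Fix a representation of $g$ by $k=|g|$ single-qubit errors. The construction in Section 5.2 has four locality properties.

- **(i)** At a site $x$, the path $\gamma^A$ depends on $A$ only within distance 2 of $x$.
- **(ii)** At $x$ in a given step, $\gamma^A$ depends on $\gamma$ only at $x$ and its neighbours in $\bar A$, during that step and the preceding one.
- **(iii)** In a given block, $\gamma^{A,S}$ depends on $S$ only through that block and its two neighbours.
- **(iv)** On a connected component of $\bar A$, the path $\gamma^{A,S}$ depends only on the part of $A$ in that component.

We also use Möbius inversion. Suppose a set function $h(S)$ depends only on $S\cap S_0$. Then $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}h(S')$ vanishes unless $S\subseteq S_0$, and its sum over $S\subseteq S_0$ is $h(S_0)$.

**Part (a).** For fixed $A'$, property (iii) shows that $f_g(\gamma^{A',S'})$ depends on at most $3m$ blocks, including those that contain the errors. The sum over $|S|\le3m$ therefore gives $f_g(\gamma^{A'})$. By (i), this depends on at most $bm$ sites, including those of the errors. The sum over $|A|\le bm$ then gives $f_g(\gamma)$.

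**Part (b).** We first bound one term. Call a *test* the indicator that $\gamma$ commutes with each of a specified collection of single-qubit errors in the window. It is the product of $(1+\chi_\gamma)/2$ over those errors, so it is the transform of a probability measure.

Each single-site Pauli of $\gamma^{A,S}$ is a function of at most $d$ tests, with $d$ depending only on $D$. In a block of $S$ this follows from (ii), because two tests determine a Pauli. In a transition step, the Pauli is determined by which sites within distance 2 are non-identity at this stage and the previous stage of filling. In the first stage it also depends on the boundary Pauli, which is covered by (ii). A site is non-identity after $i$ stages exactly when its ball of radius $i$ in $\bar A$ contains a shell site, or a core site on which $\gamma$ is non-identity at the block boundary. One test decides this, whatever the value of $i$.

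Expand a sign-valued function of $d$ tests in products of the tests and their complements. A test has norm at most 1 and its complement at most 2, so the function has norm at most $3^d$. Since $\chi_{\gamma^{A',S'}}(g)$ is a product of $k$ such functions, and $m<k$,

$$\|\Delta_{A,S}f_g\|_{A,S}\le2^{(b+3)k}(3^{dk}+1).$$

It remains to count the nonzero terms. By (iii), at most $2^{3k}$ sets $S$ contribute. Suppose a component of $\bar A$ contains no error site. By (iv), toggling one element of $A$ in that component pairs equal terms of opposite sign, so $\Delta_{A,S}f_g=0$.

Otherwise, each element of $A$ is joined to an error site by hops of length at most 5 through $A$. Such a set can be recovered by querying membership in the radius-5 balls around the error sites and around each element found. This takes $O(k+bm)=O(k)$ binary queries, so there are $2^{O(k)}$ such sets. Multiplying the three bounds proves (b).

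**Part (c).** There are at most $(n+1)^{bm}(T+1)^{3m}$ small pairs. A window has $O(m)$ sites and $O(m^2)$ steps, and so admits $2^{O(m^3)}$ assignments of Paulis. This bounds $|\mathcal T|$. Extending $\Delta_{A,S}f$ by zero to all assignments and taking its Walsh expansion gives

$$\|\Delta_{A,S}f\|_{A,S}\le2^{O(m^3)}\max_{\mathcal T}|f|.$$

To list the assignments that come from paths, let $S^+$ consist of the blocks of $S$ and their predecessors. The choice $\ell=b^3m$ ensures that $\gamma^{\bar A,S^+}$ is defined, and this path agrees with $\gamma$ on the window. It is supported on $O(m)$ known sites and differs from its reference path in $O(m^2)$ known steps. We can therefore try all $2^{O(m^3)}$ candidates and keep those that are paths.

Their restrictions give $\mathcal T$ and the linear constraints $\hat\rho=\Delta_{A,S}f$ that define each norm. ∎

## Appendix C: Lower bound on the training data

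We prove Theorem 2 by constructing two noise processes that need different corrections but give almost identical Clifford data.

**Target.** Take a chain of $Q=n=2w+2$ qubits: a flag, two $w$-bit registers and an output. A *sweep* of a register runs through all $v\in\{0,1\}^w$. For each $v$ it applies CNOTs from the flag to the bits selected by $v$, waits for one step, and repeats the CNOTs. We call the waiting step *slot* $v$. Without errors the sweep is the identity. A flip of the flag in slot $v$ adds $v$ to the register.

The target has $k$ rounds. Each round sweeps both registers and then adds their inner product modulo 2 to the output, on which $Z$ is finally measured. Using swaps, a CNOT or Toffoli gate takes $O(w)$ steps, so $2^w\le T=O(kw^22^w)$.

If the flips occur in slots $\mathbf v=(v_1,\dots,v_k)$ and $\mathbf v'=(v'_1,\dots,v'_k)$, the result is

$$G(\mathbf v,\mathbf v')=(-1)^{\sum_i(v_1+\dots+v_i)\cdot(v'_1+\dots+v'_i)}.$$

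Taking partial sums is a bijection, so $G$ is a Hadamard matrix of order $2^{wk}$. Its operator norm is $2^{wk/2}$, which gives Lindsey's inequality (see [29]): for sign-valued functions $h,h'$ and uniform arguments,

$$|\mathbb E\,G(\mathbf v,\mathbf v')h(\mathbf v)h'(\mathbf v')|\le2^{-wk/2}. \tag{C1}$$

**Noise.** Let $q=\kappa^22^w/(\pi^2T)\le1/4$. In the processes $p_\pm$, each sweep has at most one flip, and each slot is chosen with probability $q2^{-w}$. There is one exception. If the first $2k-1$ sweeps all had a flip, slot $v'_k$ of the last sweep is chosen with probability $q2^{-w}(1\pm G)$.

Given the past, the flip probability in any slot is at most $2q2^{-w}/(1-2q)\le4q2^{-w}$. To realise the process, give the flag a mode with one fresh qubit per slot. In each slot apply $\exp(-i\phi\,X\otimes X)$ to the flag and the fresh qubit. The angle $\phi$ is controlled by the earlier mode qubits, with $\sin^2\phi$ equal to the conditional probability. The mode records the flips in orthogonal states, so they occur with the required law.

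Since $\phi\le\pi\sqrt{q2^{-w}}=\kappa/\sqrt T$, Eq. (5) holds. Also, $k^2\le w$ and $w\ge16$ imply $\kappa\le1/w$, so $q=\kappa^{\Theta(1)}$. We take $\epsilon=q^{2k}/3=N^{-\Theta(1)}$.

Let $g$ be the fault produced by the flips $(\mathbf v,\mathbf v')$, and let $g^\circ$ omit the last flip. Then

$$p_+-p_-=2q^{2k}\,\mathbb E\big[G(\mathbf v,\mathbf v')(\delta_g-\delta_{g^\circ})\big]. \tag{C2}$$

**No common correction exists.** Omitting the last flip multiplies the target's output by $(-1)^{(v_1+\dots+v_k)\cdot v'_k}$, whose mean is $2^{-w}$. By (C2), the two noisy target values differ by $2q^{2k}(1-2^{-w})\ge3\epsilon$.

Suppose one $\omega$ satisfied Eq. (7) for both processes. Apply the guarantee for $p_+$ to the target with an inserted fault drawn from $p_-$, and then exchange the roles. This shows that $\sum_g(\omega*p_+*p_-)(g)F_\theta(g)$ is within $\epsilon$ of both noisy values, a contradiction. A successful procedure must therefore distinguish the two processes with total variation distance at least $1/3$.

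**Clifford shots barely distinguish them.** In a Clifford circuit, Pauli errors add to the ideal output a $Q$-bit string that depends linearly on the errors. Every parity of this string has the form $h(\mathbf v)h'(\mathbf v')$, both for $g$ and for $g^\circ$.

By (C1) and (C2), the Walsh coefficients of the two laws of this string differ by at most $4q^{2k}2^{-wk/2}$. Parseval's identity and the Cauchy–Schwarz inequality then bound the total variation distance of one shot by

$$\tfrac12\,2^{Q/2}\cdot4q^{2k}2^{-wk/2}\le2^{\,w-wk/2}.$$

This holds for every Clifford circuit of the layout. Coupling the two experiments shot by shot shows that the distances add at most linearly, even when circuits are chosen adaptively. At least $\frac13\,2^{w(k/2-1)}$ shots are therefore needed. ∎
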